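\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hf}{H_{\mathrm f}}
\newcommand{\hi}{H_{\mathrm I}}
\newcommand{\ma}{\mathrm{m}}
\newcommand{\gs}{\varphi}

\title{Multiplicity of ground states at weak coupling:\\
an elementary proof of Hiroshima's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiroshima proved that a weakly coupled particle--field Hamiltonian has no more
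linearly independent ground states than its particle part. We give a short
proof of this theorem and of the formula for the mean boson number on which it
rests. The proof has two steps, and each uses the fact that adding a positive
constant to a nonnegative operator increases norms. It needs no asymptotic
fields, pointwise annihilation operators, resolvent convergence or traces.
The original smoothness and time-decay hypotheses are dropped, and the range
of coupling constants is explicit. Generalized spin-boson models and a model
at the threshold of the theorem serve as examples.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Preliminaries}

\subsection{Boson Fock spaces}

Let $M=\RR^d\times\{1,\dots,q\}$. Its points are written $k$, and $\int dk$
includes the sum over the discrete index. Given a complex Hilbert space
$\cH\neq\{0\}$, we work in
\[
\cF=\cH\otimes\cF_{\mathrm b}(L^2(M))
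=\bigoplus_{n=0}^\infty L^2_{\mathrm{sym}}(M^n;\cH).
\]
A vector $\Phi\in\cF$ has components $\Phi^{(n)}$, with $\Phi^{(0)}\in\cH$.
The Fock vacuum is $\Omega$. Scalar products are linear in the second argument,
and identity factors in tensor products are omitted.

Fix a measurable function $\omega:M\to[0,\infty)$ which is positive almost
everywhere. On the $n$th component, the number operator $N$ multiplies by $n$,
and the field energy $\hf=d\Gamma(\omega)$ multiplies by
$\omega(k_1)+\dots+\omega(k_n)$. For $f\in L^2(M)$ the annihilation operator
is given, on its maximal domain, by
\begin{equation}\label{def-a}
(a(f)\Phi)^{(n)}=\sqrt{n+1}\int_M f(k)\,\Phi^{(n+1)}(k,\cdot)\,dk .
\end{equation}
It is linear in $f$. If also $f/\sqrt\omega\in L^2(M)$, then $a(f)$ and
$a(f)^*$ are defined on $D(\hf^{1/2})$, where
\begin{equation}\label{std}
\|a(f)\Phi\|\le\|f/\sqrt\omega\|\,\|\hf^{1/2}\Phi\|,\qquad
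\|a(f)^*\Phi\|^2=\|a(f)\Phi\|^2+\|f\|^2\|\Phi\|^2 .
\end{equation}
These are the usual consequences of the Schwarz inequality and the canonical
commutation relations; see \cite{Arai}. We set
$\|N^{1/2}\Phi\|^2=\sum_n n\|\Phi^{(n)}\|^2$ for every $\Phi$, allowing the
value $\infty$.

\subsection{Abstract interaction systems}

The model is that of Hiroshima \cite{H}, whose labels for the assumptions we
retain. The Hamiltonian is
\[
H=H_0+g\hi,\qquad H_0=A+\hf,\qquad g\in\RR .
\]
The following two conditions are in force throughout.
\begin{description}
\item[(A1)] $A$ is self-adjoint in $\cH$ and has a finite lower bound.
\item[(A3)] $\hi$ is symmetric, $D(H_0)\subset D(\hi)$, and there are
$\alpha,\beta\ge0$ with
\[
\|\hi\Psi\|\le\alpha\|H_0\Psi\|+\beta\|\Psi\|,\qquad\Psi\in D(H_0).
\]
\end{description}
We always take $\alpha|g|<1$. The Kato--Rellich theorem then makes $H$
self-adjoint and bounded below on $D(H_0)=D(A)\cap D(\hf)$.

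For a self-adjoint operator $X$ that is bounded below, put
$E(X)=\inf\sigma(X)$ and $\ma(X)=\dim\ker(X-E(X))$. The nonzero elements of
this kernel are the ground states of $X$. We write
\[
L=H-E(H)\ge0,
\]
and $P_H$ for the projection onto $\ker L$. We also normalize
\[
E(A)=0,\qquad\text{so that}\qquad H_0\ge0 .
\]
Subtracting $E(A)$ from $A$ leaves $L$ unchanged and replaces $\beta$ by
$\beta+\alpha|E(A)|$, so no generality is lost.

\subsection{The mean boson number}\label{s-number}

Suppose that $[a(f),\hi]=\int f(k)T(k)\,dk$, in a weak sense to be specified in
Subsection~\ref{s-weak}. To a ground state $\gs$ of $H$ we attach the function
\begin{equation}\label{kappa}
\kappa_\gs(k)=(L+\omega(k))^{-1}T(k)\gs .
\end{equation}
The pull-through formula $a(k)\gs=-g\kappa_\gs(k)$, familiar from existence
proofs such as \cite{Ge,GLL}, suggests that
\begin{equation}\label{number}
\|N^{1/2}\gs\|^2=g^2\int_M\|\kappa_\gs(k)\|^2dk .
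\end{equation}
For a massless field, one has to prove this without knowing beforehand that
either side is finite.

One approach keeps the annihilation operator smeared. Hirokawa \cite{Hk} did
so for the Nelson model. In the abstract setting, \eqref{number} is proved in
\cite{H} and extended in \cite{AHH} from the vanishing of asymptotic
annihilation operators on ground states. That method requires a dispersive
$\omega$ and an integrability condition in time.

The other approach gives a meaning to $a(k)$ itself. Dam and M{\o}ller
\cite[Appendix D]{DM} develop a general framework for it. The shortest
derivation we know for an abstract interaction is due to Takaesu
\cite[Proposition 2.1]{T}, and our identity \eqref{stationary} is also his
starting point. He goes on to insert a test vector depending on $k$ and to pass
from scalar identities, each valid almost everywhere, to a vector identity.
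Both steps call for some further measure theory. Neither occurs below.

\subsection{Multiplicity}\label{s-mult}

Ground states with few bosons have a large overlap with $\ker A\otimes\Omega$,
and this limits their number. Hiroshima and Spohn \cite{HS}, who credit V.~Bach
with the observation, turned it into a trace estimate for the Pauli--Fierz
model. The abstract version is \cite[Section 3]{H}. There the overlap is
controlled by means of quadratic forms, interpolation, polarization and norm
resolvent convergence, and a trace is taken at the end. Arai and Funakawa
\cite{AF} later gave axiomatic bounds that allow interactions which are not
relatively bounded. Under additional compactness and differentiability
assumptions, Takaesu \cite{T} proved that $\ma(H)$ is finite at any coupling.

The simplest earlier route to $\ma(H)\le\ma(A)$ known to us is therefore the
pointwise formula of \cite{T}, followed by the overlap and trace estimates of
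\cite{HS,H}. We keep this division into two steps and replace the argument in
each.

\subsection{Main results and strategies}

We reprove both main theorems of \cite{H}, namely Theorems 2.9 and 3.6 there.
\begin{description}
\item[(m1)] Formula \eqref{number} holds in $[0,\infty]$. This characterizes
the inclusion $P_H\cF\subset D(N^{1/2})$ (Theorem~\ref{main1}).
\item[(m2)] If $E(A)$ is a discrete eigenvalue, and
$\int\|\kappa_\gs\|^2dk$ stays bounded over normalized ground states as
$g\to0$, then $\ma(H)\le\ma(A)$ for small $|g|$ (Theorem~\ref{main2}).
\end{description}
The tool for both is the inequality
\begin{equation}\label{shift}
\|(X+c)\Psi\|^2\ge\|X\Psi\|^2+c^2\|\Psi\|^2,
\qquad X\ge0,\quad c\ge0,\quad\Psi\in D(X),
\end{equation}
obtained by expanding the square.

For (m1), let $Yf=a(f)\gs+g\int f\kappa_\gs\,dk$ be the error in the smeared
pull-through formula. It satisfies $LY+Y\omega=0$. If $f$ is restricted to a
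shell $s\le\omega<2s$, then \eqref{shift} gives $\|Y\|\le\frac12\|Y\|$, so
$Y=0$. This is the classical uniqueness argument for a Sylvester equation with
separated spectra; see \cite{DK,BR}. The point here is that the spectra are
separated on each shell even when the field is massless.

For (m2), \eqref{shift} and the eigenvalue equation give
$\|H_0\gs\|=O(|g|)\|\gs\|$. If $\ma(H)>\ma(A)$, some ground state has
$\gs^{(0)}\perp\ker A$. Its vacuum component is small because of the gap of
$A$, and the rest is small by (m1). This is impossible.

Section 2 proves (m1) and Section 3 proves (m2). No result of the papers
discussed above is used. Section 4 contains examples.

\section{Equivalent conditions for $P_H\cF\subset D(N^{1/2})$}

\subsection{Weak commutators}\label{s-weak}

The interaction is subject to two further conditions.
\begin{description}
\item[(B2)] There are operators $T(k)$ in $\cF$, defined on $D(H_0)$ for almost
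every $k$, such that
\[
(a(f)^*\Psi,\hi\Phi)-(\hi\Psi,a(f)\Phi)=\int_M f(k)\,(\Psi,T(k)\Phi)\,dk
\]
whenever $\Psi,\Phi\in D(H_0)$ and $f,f/\sqrt\omega\in L^2(M)$.
\item[(B4)] $T(\cdot)\gs\in L^2(M;\cF)$ for every ground state $\gs$ of $H$.
\end{description}

\begin{remark}\label{dropped}
The positivity of $\omega$ almost everywhere is the first half of assumption
(B1) in \cite{H}. The second half asks that $\omega$ be $C^3$, with
nonvanishing partial derivatives, outside a null set. Assumption (B3) there
asks that
\[
t\longmapsto\int f(k)\,(\Psi,e^{-it(L+\omega(k))}T(k)\gs)\,dk
\]
be integrable on $[0,\infty)$ for $\Psi\in D(H)$ and for $f\in C_0^2$ supported
outside a fixed null set. We assume neither of these two conditions.
\end{remark}

Up to a null set, $M$ is the disjoint union of the shells
\[
M_\ell=\{k\in M:2^\ell\le\omega(k)<2^{\ell+1}\},\qquad\ell\in\ZZ .
\]
We regard $L^2(M_\ell)$ as a subspace of $L^2(M)$. For $f\in L^2(M_\ell)$ the
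free counterpart of (B2) is the standard relation
\begin{equation}\label{free}
(a(f)^*\Psi,H_0\Phi)-(H_0\Psi,a(f)\Phi)=(\Psi,a(\omega f)\Phi),
\qquad\Psi,\Phi\in D(H_0).
\end{equation}
Indeed, $H_0$ acts on $\Phi^{(n+1)}(k,k_1,\dots,k_n)$ as
$A+\sum_{i=1}^n\omega(k_i)+\omega(k)$. So \eqref{def-a} gives
$a(f)H_0\Phi=H_0a(f)\Phi+a(\omega f)\Phi$ when $\Phi\in D(H_0)$ has finitely
many nonzero components. A general $\Phi\in D(H_0)$ is the limit of its
truncations in the graph norm of $H_0$, and \eqref{free} follows by
\eqref{std}.

\subsection{Annihilation operators on a shell}

Let $\gs$ be a ground state. The function $\kappa_\gs$ in \eqref{kappa} is
measurable, since $(s,\Phi)\mapsto(L+s)^{-1}\Phi$ is continuous for $s>0$.
Moreover $\|\kappa_\gs(k)\|\le\|T(k)\gs\|/\omega(k)$, so (B4) implies
$\kappa_\gs\in L^2(M_\ell;\cF)$ for each $\ell$. Hence
\[
K_\gs f=\int_M f(k)\,\kappa_\gs(k)\,dk
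\]
is defined on the linear span of the spaces $L^2(M_\ell)$ and is bounded on
each of them.

\begin{lemma}\label{shell}
Assume {\rm(B2)} and {\rm(B4)}. Then $a(f)\gs=-gK_\gs f$ for every ground state
$\gs$, every $\ell\in\ZZ$ and every $f\in L^2(M_\ell)$.
\end{lemma}

\begin{proof}
Define $Y:L^2(M_\ell)\to\cF$ by $Yf=a(f)\gs+gK_\gs f$. It is bounded, by
\eqref{std}. Let $\Psi\in D(L)$. Take $\Phi=\gs$ and add $g$ times (B2) to
\eqref{free}. Since $H\gs=E(H)\gs$, the result is
\begin{equation}\label{stationary}
-(L\Psi,a(f)\gs)=(\Psi,a(\omega f)\gs)+g\int_M f(k)\,(\Psi,T(k)\gs)\,dk .
\end{equation}
Because $T(k)\gs=(L+\omega(k))\kappa_\gs(k)$, the integral equals
$(L\Psi,K_\gs f)+(\Psi,K_\gs(\omega f))$. Thus
\[
(L\Psi,Yf)=-(\Psi,Y(\omega f)).
\]
As $L$ is self-adjoint, $Yf\in D(L)$ and $LYf=-Y(\omega f)$. Put $s=2^\ell$, so
that $|2s-\omega|\le s$ on $M_\ell$. By \eqref{shift},
\[
2s\|Yf\|\le\|(L+2s)Yf\|=\|Y((2s-\omega)f)\|\le s\|Y\|\,\|f\| .
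\]
Hence $\|Y\|\le\frac12\|Y\|$, and $Y=0$.
\end{proof}

\subsection{Main theorem I}

\begin{theorem}\label{main1}
Assume {\rm(B2)} and {\rm(B4)}. Every ground state $\gs$ of $H$ satisfies
\begin{equation}\label{main-id}
\|N^{1/2}\gs\|^2=g^2\int_M\|(H-E(H)+\omega(k))^{-1}T(k)\gs\|^2dk
\end{equation}
in $[0,\infty]$, with $0\cdot\infty=0$. For $g\ne0$ the following are
equivalent:
\begin{description}
\item[(1)] $P_H\cF\subset D(N^{1/2})$;
\item[(2)] for every ground state $\gs$, $K_\gs$ extends to a Hilbert--Schmidt
operator from $L^2(M)$ to $\cF$;
\item[(3)] for every ground state $\gs$, the integral in \eqref{main-id} is
finite.
\end{description}
\end{theorem}

\begin{proof}
Choose an orthonormal basis in each $L^2(M_\ell)$. Their union $\{e_m\}$ is an
orthonormal basis of $L^2(M)$. If $u$ takes values in a Hilbert space $\cK$ and
is square integrable on each shell, Parseval's identity in
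$L^2(M_\ell)\otimes\cK$, summed over $\ell$, reads
\[
\sum_m\Big\|\int_M e_m(k)u(k)\,dk\Big\|^2=\int_M\|u(k)\|^2dk .
\]
Apply this to $u(k)=\sqrt{n+1}\,\gs^{(n+1)}(k,\cdot)$ and sum over $n\ge0$.
Then use Lemma~\ref{shell}, and apply it again to $u=\kappa_\gs$. We obtain
\[
\|N^{1/2}\gs\|^2=\sum_m\|a(e_m)\gs\|^2
=g^2\sum_m\|K_\gs e_m\|^2=g^2\int_M\|\kappa_\gs(k)\|^2dk .
\]
All terms are nonnegative, so no finiteness is needed. This proves
\eqref{main-id}. For $g\ne0$, conditions (1), (2) and (3) say respectively that
the first, third and fourth expressions are finite for every $\gs$.
\end{proof}

The restriction $g\neq0$ in the equivalence is implicit in \cite{H}. At $g=0$,
condition (1) holds whatever $T(k)$ may be.

\section{Proof of $\ma(H)\le\ma(A)$}

\subsection{The decoupled energy of a ground state}

The last assumption concerns the particle system.
\begin{description}
\item[(Gap)] $E(A)<\inf\sigma_{\mathrm{ess}}(A)$, where $\inf\emptyset=\infty$.
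\end{description}
It implies that $1\le\ma(A)<\infty$ and that
$\sigma(A)\cap(0,\epsilon)=\emptyset$ for some $\epsilon>0$, which we fix.

\begin{lemma}\label{energy}
Assume {\rm(Gap)}. Every normalized ground state $\gs$ of $H$ satisfies
\[
\|H_0\gs\|\le\rho(g):=\frac{2\beta|g|}{1-\alpha|g|}.
\]
\end{lemma}

\begin{proof}
A unit vector $\Psi\in\ker A\otimes\Omega$ has $H_0\Psi=0$, so
$E(H)\le g(\Psi,\hi\Psi)\le\beta|g|$. We may therefore use \eqref{shift} with
$c=\beta|g|-E(H)$, and get
\[
\|H_0\gs\|\le\|(H_0+c)\gs\|=\big\|\beta|g|\gs-g\hi\gs\big\|
\le2\beta|g|+\alpha|g|\,\|H_0\gs\| .\qedhere
\]
\end{proof}

\subsection{Main theorem II}

Put
\[
C(g)=\sup_{\gs\in P_H\cF,\ \|\gs\|=1}\
\int_M\|(H-E(H)+\omega(k))^{-1}T(k)\gs\|^2dk,
\]
with $C(g)=0$ if $H$ has no ground state.

\begin{theorem}\label{main2}
Assume {\rm(B2)}, {\rm(B4)} and {\rm(Gap)}. Then $\ma(H)\le\ma(A)$ for every
$g$ with $\alpha|g|<1$ and
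\begin{equation}\label{small}
g^2C(g)+\rho(g)^2/\epsilon^2<1 .
\end{equation}
In particular, if
\begin{equation}\label{limsup}
\limsup_{g\to0}g^2C(g)<1,
\end{equation}
there is $g_*>0$ such that $\ma(H)\le\ma(A)$ for $|g|<g_*$. If
$C(g)\le C<\infty$ for $0<|g|<g_0$, one can take
\[
g_*=\min\Big\{g_0,\ \big(\alpha+\sqrt{C+4\beta^2/\epsilon^2}\,\big)^{-1}\Big\}.
\]
\end{theorem}

\begin{proof}
Suppose that $\ma(H)>\ma(A)$. The requirement $\gs^{(0)}\perp\ker A$ consists
of $\ma(A)$ linear equations, so some normalized ground state $\gs$ meets it.
By Lemma~\ref{energy},
\[
\epsilon\|\gs^{(0)}\|\le\|A\gs^{(0)}\|=\|(H_0\gs)^{(0)}\|\le\rho(g).
\]
Together with \eqref{main-id} this gives
\[
1=\sum_{n\ge0}\|\gs^{(n)}\|^2\le\|\gs^{(0)}\|^2+\|N^{1/2}\gs\|^2
\le\rho(g)^2/\epsilon^2+g^2C(g),
\]
contrary to \eqref{small}. The second assertion follows because $\rho(g)\to0$
as $g\to0$. For the third, the left side of \eqref{small} is at most
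$g^2(C+4\beta^2/\epsilon^2)/(1-\alpha|g|)^2$, which is less than $1$ when
$|g|<g_*$.
\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem 3.6]{H} is displayed as $C(g)<\infty$, with the
dependence on $g$ suppressed. It is meant uniformly near $g=0$: Subsection 1.6
of \cite{H} states it in the limit $g\to0$, and the proof there deduces from it
that $g^2C(g)\to0$. Condition \eqref{limsup} is weaker than this, so
Theorem~\ref{main2} contains Hiroshima's theorem. Proposition~\ref{sharp} shows
that finiteness for each separate $g$ would not be enough.
\end{remark}

\section{Examples}

\subsection{GSB models}

In the generalized spin-boson (GSB) models of Arai and Hirokawa \cite{AH},
$\hi$ is the closure of
\[
\sum_{j=1}^J B_j\otimes\phi(\lambda_j),\qquad
\phi(\lambda)=\frac1{\sqrt2}\big(a(\lambda)+a(\lambda)^*\big),
\]
where each $B_j$ is symmetric and $A^{1/2}$-bounded, and $\lambda_j\in L^2(M)$.
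We recover the multiplicity bound of \cite[Theorem 4.4]{H} with no smoothness
condition on $\omega$ or $\lambda_j$.

\begin{corollary}
Assume {\rm(Gap)} and $\lambda_j/\omega\in L^2(M)$ for $j=1,\dots,J$. Then
$P_H\cF\subset D(N^{1/2})$ and $\ma(H)\le\ma(A)$ for all sufficiently small
$|g|$.
\end{corollary}

\begin{proof}
The Schwarz inequality gives $\lambda_j/\sqrt\omega\in L^2(M)$. By \eqref{std},
the operator $B_j(A+1)^{-1/2}\otimes\phi(\lambda_j)(\hf+1)^{-1/2}$ is bounded.
So is $(A+1)^{1/2}(\hf+1)^{1/2}(H_0+1)^{-1}$, and (A3) follows. For $\Psi,\Phi$
in the algebraic tensor product of $D(A)$ with the finite-particle vectors of
$D(\hf)$, the canonical commutation relations give (B2) with
\[
T(k)=\frac1{\sqrt2}\sum_{j=1}^J\overline{\lambda_j(k)}\,B_j .
\]
This subspace is a core for $H_0$, and both sides of (B2) are continuous in the
graph norm, so (B2) holds on $D(H_0)$. Condition (B4) holds because
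$\lambda_j\in L^2(M)$. Finally, let $b=\max_j\|B_j(H_0+1)^{-1}\|$. For a
normalized ground state, Lemma~\ref{energy} gives
$\|B_j\gs\|\le b(1+\rho(g))$. Hence
\[
C(g)^{1/2}\le b\,(1+\rho(g))\sum_{j=1}^J\|\lambda_j/\omega\| ,
\]
and Theorems~\ref{main1} and~\ref{main2} apply.
\end{proof}

\subsection{A finite-rank interaction}

The strict inequality in \eqref{limsup} cannot be relaxed.

\begin{proposition}\label{sharp}
For every $q\ge2$ there is a model with $\ma(A)=1$ which, for all $g\in\RR$,
satisfies {\rm(A1)}, {\rm(A3)}, {\rm(B2)}, {\rm(B4)}, {\rm(Gap)}, the two
conditions of Remark~{\rm\ref{dropped}}, and $C(g)<\infty$, but for which
\[
g^2C(g)=1\quad\text{and}\quad\ma(H)=q\qquad\text{for all }g>0 .
\]
\end{proposition}

\begin{proof}
Take $\cH=\CC$, $A=0$, $d=1$ and $\omega(p,j)=|p|$. Fix a real
$v\in C_0^\infty(\RR)$ with $\|v\|=1$ and $v(0)\ne0$. Define one-boson vectors
$v_i(p,j)=\delta_{ij}v(p)$ for $1\le i\le q$, and let $-\hi$ be the orthogonal
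projection of $\cF$ onto their span. Conditions (A1) and (Gap) are trivial, and
(A3) holds with $\alpha=0$ and $\beta=1$. By \eqref{def-a}, (B2) holds with
\[
T(k)\Phi=\sum_{i=1}^q\Big\{\sqrt2\,\big(v_i,\Phi^{(2)}(k,\cdot)\big)\,v_i
-v_i(k)\,\big(v_i,\Phi^{(1)}\big)\,\Omega\Big\}.
\]
The first coefficient is an $L^2$ function of $k$. We choose its representative
linearly in $\Phi^{(2)}$, using a Hamel basis; (B2) does not require $T(k)$ to
be closable. Condition (B4) is clear from the formula.

The operator $H$ preserves the boson number, and equals $\hf\ge0$ outside the
one-boson sector. On that sector it is the direct sum of $q$ copies of
$h=|p|-g(v,\cdot)v$. Let $g>0$. Since $\int v(p)^2|p|^{-1}dp=\infty$, there is
$\eta>0$ with
\[
g\int_\RR\frac{v(p)^2}{|p|+\eta}\,dp=1 .
\]
Then $v/(|p|+\eta)$ is an eigenvector of $h$ with eigenvalue $-\eta$. The form
of $h$ is nonnegative on vectors orthogonal to $v$, so the negative spectral
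subspace of $h$ is one-dimensional. It follows that $\ma(H)=q$ and that every
ground state has exactly one boson. By \eqref{main-id}, $g^2C(g)=1$. For
$g\le0$ the ground states are the multiples of $\Omega$, and $C(g)=0$.

It remains to check the conditions of Remark~\ref{dropped}, with exceptional
set $\{p=0\}$. The one on $\omega$ is evident. For any ground state $\gs$ we
have $T(p,j)\gs=c_jv(p)\Omega$ with constants $c_j$, and $\Omega$ is an
eigenvector of $L$. So (B3) reduces to the integrability in $t$ of
$\int f(p)v(p)e^{-it|p|}dp$ for $f\in C_0^2(\RR\setminus\{0\})$. This function
is bounded, and two integrations by parts show that it is $O(t^{-2})$.
\end{proof}

\subsection{Concluding remarks}

Sections 2 and 3 make no use of the Euclidean structure of $M$. They apply
unchanged to any $\sigma$-finite measure space with separable $L^2(M)$.

Formula \eqref{main-id} and criterion \eqref{small} concern a single value of
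$g$. Hence $\hi$ and $T(k)$ may depend on $g$, as they do in the Pauli--Fierz
model, provided that $\alpha$ and $\beta$ can be chosen uniformly for small
$|g|$. For that model the oscillatory-integral estimates used in \cite{H} to
verify (B3) become unnecessary. The bound on $C(g)$, which comes from the
spatial localization of ground states, is still needed and is not reproved
here.

\end{document}
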